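\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\huge Structure equations on the Wiener--Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We determine when the structure equation $d[X,X]_t=dt+f(X_{t-})dX_t$ can be solved in a filtration generated by Brownian motions and a Poisson random measure. For a $C^2$ coefficient with simple zeros, this is possible if and only if the solution avoids the zeros at which $f$ increases. In that case, a two-sided Poisson imbedding yields a pathwise unique strong solution, even when the jump intensity blows up along the path. At an increasing zero, we show that two imperfectly correlated solutions separate at a rate which does not depend on their correlation. In particular, the Az\'ema martingale with parameter $\beta$ can be constructed on a Wiener--Poisson space if and only if $\beta\le0$.
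\end{abstract}

\noindent{\bf Key words:} Az\'ema martingales; structure equations; Poisson imbedding; pathwise uniqueness; cosy filtrations.\\
{\em Mathematics Subject Classification (2020):} 60G44, 60H10, 60G55, 60G57.

\section{Introduction}

\'Emery \cite{Emery} described a large family of martingales with predictable bracket $\langle X,X\rangle_t=t$ by means of structure equations, whose Markovian form is
\begin{equation}\label{eq:SE}
d[X,X]_t=dt+f(X_{t-})\,dX_t,\qquad X_0=x_0 .
\end{equation}
The choice $f=0$ gives Brownian motion, and a nonzero constant gives a compensated Poisson process. The linear coefficients $f(x)=\beta x$ give the Az\'ema martingales. For $\beta=-1$ and $x_0=0$, this is $\sgn(B_t)\sqrt{2(t-g_t)}$, where $g_t$ is the last zero before $t$ of a Brownian motion $B$. Meyer \cite{Meyer} proved the existence of a solution for every continuous $f$. In the linear case, uniqueness in law is proved in \cite{Emery}, as well as the chaotic representation property for $-2\le\beta\le0$.

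\medskip

Equation \eqref{eq:SE} has no driving noise, and the solutions of \cite{Meyer} are obtained as limits in law. This leaves open whether they can be produced from a noise with independent increments, that is, whether \eqref{eq:SE} has a solution in a filtration generated by Brownian motions and a Poisson random measure. Buckdahn, Ma and Rainer \cite{BMR} constructed such a solution when $f(X_{t-})$ is replaced with a bounded predictable process given in advance. Their construction does not cover a coefficient which depends on the solution.

\medskip

A solution of \eqref{eq:SE} jumps from $x$ to $x+f(x)$ with intensity $1/f(x)^2$. Until it reaches a zero of $f$, it can therefore be built by thinning a Poisson measure, which is the Poisson imbedding of \cite{BM}. At a zero the intensity is infinite, jumps accumulate, and the process has to decide on which side to leave. For $f(x)=\beta x$ with $-2\le\beta<0$, the square $X^2$ is self-similar with no positive jumps, and strong constructions of such processes are given in \cite{DB}. They do not provide the sign of $X$. Related equations for real-valued self-similar processes are solved in the weak sense in \cite{Doring}. As far as we know, the question has not been settled for any Az\'ema martingale with $\beta\neq0$ which returns to the origin.

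\medskip

We answer it for all $C^2$ coefficients with simple zeros. Theorem~\ref{th:unique} shows that, if upward and downward jumps are read from two independent halves of the Poisson measure, pathwise uniqueness holds through every zero at which $f$ decreases. In the opposite direction, Theorem~\ref{th:separation} states that two solutions started from a zero at which $f$ increases, and such that $d\langle X,Y\rangle_t\le\rho\,dt$ for some $\rho<1$, satisfy
$$\E|X_t-Y_t|\ge c\sqrt t,\qquad 0\le t\le t_0,$$
where $c,t_0>0$ do not depend on $\rho$. This excludes every construction from Brownian and Poisson noise, by thinning or otherwise. The resulting criterion is Theorem~\ref{th:criterion}. For Az\'ema martingales it reduces to the condition $\beta\le0$, see Theorem~\ref{th:azema}.

\medskip

The use of two correlated copies to show that a process cannot live in a given kind of filtration is due to Tsirelson \cite{Tsirelson}, who applied it to Walsh's Brownian motion on three or more rays. See also \cite{BEKSY}, and \cite{Warren} for sticky Brownian motion. In our setting there are only two rays and no time is spent at the singular point. The obstruction comes from the fact that the two copies cannot avoid jumping over each other.

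\medskip

Section~\ref{sec:prelim} contains the material on structure equations and on their Poisson imbedding. The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The resampling of a Wiener--Poisson functional is recalled in Appendix~\ref{sec:appendix}.

\section{Notations and preliminaries}\label{sec:prelim}

Filtrations satisfy the usual conditions and martingales are c\`adl\`ag. We refer to \cite{JS} for stochastic calculus with random measures.

\subsection{Structure equations}

\begin{assumption}\label{ass}
The function $f:\R\to\R$ is of class $C^2$, and $f'(z)\ne0$ whenever $f(z)=0$.
\end{assumption}

\noindent
This assumption is in force unless otherwise stated. The zero set $Z$ of $f$ is then locally finite, and we let
$$Z_+:=\{z\in Z : f'(z)>0\},\qquad \hat x:=x+f(x),\qquad \lambda(x):=\frac{\ind_{\{x\notin Z\}}}{f(x)^2}.$$
A solution of \eqref{eq:SE} is a martingale $X$, in some filtration, such that $X_0=x_0$ and $[X,X]_t=t+\int_0^tf(X_{s-})dX_s$. It is square-integrable with $\langle X,X\rangle_t=t$. We set
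$$\tau_+:=\inf\{t\ge0 : X_t\in Z_+\}.$$

\begin{prop}\label{prop:basic}
A solution $X$ is purely discontinuous and spends zero Lebesgue time in $Z$. Its jumps go from $X_{t-}$ to $X_{t-}+f(X_{t-})$, and have intensity $\lambda(X_{t-})$.
\end{prop}

\begin{proof}
It is shown in \cite{Emery} that $\Delta X_t\in\{0,f(X_{t-})\}$, and that the continuous martingale part of $X$ is $X^c=\int\ind_Z(X_{s-})dX_s$. Hence $d\langle X^c,X^c\rangle_s=\ind_Z(X_s)ds$. Since $Z$ is countable, the occupation time formula shows that this measure vanishes. The intensity is then determined by $\langle X,X\rangle_t=t$.
\end{proof}

\noindent
In particular, away from $Z$ the jumps are isolated, and between them $dX_t/dt=-1/f(X_t)$. Note also that $X_{t-}\in Z$ implies $X_t=X_{t-}$.

\subsection{Two-sided Poisson imbedding}

\begin{definition}
A Wiener--Poisson space is a probability space whose filtration is generated by three independent objects: an initial $\sigma$-field $\F_0$, an at most countable family $W$ of independent Brownian motions, and a Poisson measure $N$ on $\R_+\times E$ with intensity $dt\,\nu(d\theta)$, where $\nu$ is $\sigma$-finite.
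\end{definition}

\noindent
Let $N$ be a Poisson measure on $\R_+\times\R$ with intensity $dt\,d\theta$, relative to a possibly larger filtration, and let
$$I(x):=\{\theta\in\R : 0<\theta\sgn f(x)\le\lambda(x)\}.$$
We consider adapted c\`adl\`ag solutions of
\begin{equation}\label{eq:imb}
X_t=x_0+\int_{(0,t]\times\R}f(X_{s-})\ind_{I(X_{s-})}(\theta)\,\big(N(ds,d\theta)-ds\,d\theta\big),
\qquad\int_0^\infty\ind_Z(X_s)\,ds=0 .
\end{equation}
The second condition rules out solutions which rest at a zero of $f$.

\begin{lemma}\label{lem:weak}
Every solution of \eqref{eq:imb} solves \eqref{eq:SE}. Conversely, every solution of \eqref{eq:SE} solves \eqref{eq:imb} for some Poisson measure defined on an extension of the probability space.
\end{lemma}

\begin{proof}
The interval $I(x)$ has length $\lambda(x)$. Under \eqref{eq:imb}, $[X,X]_t-t$ is therefore the compensated integral of $f(X_{s-})^2\ind_{I(X_{s-})}(\theta)$, which equals $\int_0^tf(X_{s-})dX_s$.

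Conversely, give each jump time $s$ of $X$ a conditionally independent uniform mark in $I(X_{s-})$, and add the atoms $(s,\theta)$ with $\theta\notin I(X_{s-})$ of an independent Poisson measure. By Proposition~\ref{prop:basic}, the resulting point measure has compensator $ds\,d\theta$, so it is Poisson. The two sides of the first equality in \eqref{eq:imb} are purely discontinuous martingales with the same jumps and the same initial value, hence they coincide.
\end{proof}

\noindent
We use the Yamada--Watanabe theorem in the general form of \cite{Kurtz}, which allows for almost sure constraints on the paths. It states that weak existence and pathwise uniqueness imply the existence of a strong solution, that is, of a solution which is an adapted functional of $N$.

\subsection{Pairs of solutions}

Let $X$ and $Y$ solve \eqref{eq:SE} in the same filtration. Their simultaneous jumps have a predictable intensity $\gamma$, which satisfies
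\begin{equation}\label{eq:gamma}
0\le\gamma_t\le\lambda(X_{t-})\wedge\lambda(Y_{t-}),\qquad d\langle X,Y\rangle_t=\gamma_tf(X_t)f(Y_t)\,dt .
\end{equation}
For a function $G$ on $\R^2$ and $x,y\notin Z$, we set
\begin{align}
\LL G(x,y):={}&\lambda(x)\big[G(\hat x,y)-G(x,y)-f(x)\partial_xG(x,y)\big]\nonumber\\
&+\lambda(y)\big[G(x,\hat y)-G(x,y)-f(y)\partial_yG(x,y)\big]\label{eq:L}\\
&+\gamma\big[G(\hat x,\hat y)-G(\hat x,y)-G(x,\hat y)+G(x,y)\big].\nonumber
\end{align}
This operator consists of a drift and of three jumps with nonnegative rates $\lambda(x)-\gamma$, $\lambda(y)-\gamma$ and $\gamma$. Thus $\LL\Phi(G)\ge\Phi'(G)\LL G$ for smooth convex $\Phi$.

When $X$ and $Y$ solve \eqref{eq:imb} with the same $N$, we have
\begin{equation}\label{eq:gammaimb}
\gamma=\big(\lambda(x)\wedge\lambda(y)\big)\ind_{\{f(x)f(y)>0\}} .
\end{equation}
If $f(x)f(y)>0$, the jumps which are not shared come from the band lying between the two intensities. The same band is used in \cite{KPR} to compare a Hawkes process with its perturbation by one point.

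\section{Main results}\label{sec:main}

\subsection{A general criterion}

Our first result shows that decreasing zeros do not require any randomness besides $N$.

\begin{theorem}[Pathwise uniqueness]\label{th:unique}
Let $X$ and $Y$ solve \eqref{eq:imb} in the same filtration, with the same Poisson measure and the same initial value. Then, almost surely, $X_t=Y_t$ for all finite $t\le\tau_+$.
\end{theorem}

\begin{remark}
The two halves of $N$ are needed. With the usual thinning set $(0,\lambda(x)]$, for $f(x)=\beta x$ and $x_0=0$, the process $-X$ is a solution whenever $X$ is. Note also that the map $x\mapsto x+f(x)$ is allowed to be decreasing, so that the equation need not preserve the order of two solutions.
\end{remark}

\noindent
The next estimate applies to arbitrary pairs of solutions, and does not involve the imbedding.

\begin{theorem}[Separation at an increasing zero]\label{th:separation}
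Let $z\in Z_+$. There exist $c,t_0>0$, depending only on $f$ and $z$, with the following property. If $X$ and $Y$ solve \eqref{eq:SE} in the same filtration with $x_0=z$, and if $d\langle X,Y\rangle_t\le\rho\,dt$ for some constant $\rho<1$, then
$$\E|X_t-Y_t|\ge c\sqrt t,\qquad0\le t\le t_0 .$$
\end{theorem}

\noindent
Together, these two theorems give the following characterization.

\begin{theorem}\label{th:criterion}
For every $x_0\in\R$, the following statements are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{eq:SE} has a solution on some Wiener--Poisson space.
\item[(ii)] Equation \eqref{eq:SE} has a solution such that $\tau_+=\infty$ almost surely.
\item[(iii)] Equation \eqref{eq:imb} has a strong solution, and pathwise uniqueness holds.
\end{itemize}
\end{theorem}

\noindent
In particular, these statements hold for every $x_0$ if $Z_+$ is empty, and fail if $x_0\in Z_+$. We do not treat zeros at which $f'$ vanishes.

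\subsection{Application to Az\'ema martingales}

\begin{theorem}\label{th:azema}
Let $\beta,x_0\in\R$. The equation
$$d[X,X]_t=dt+\beta X_{t-}\,dX_t,\qquad X_0=x_0,$$
has a solution on a Wiener--Poisson space if and only if $\beta\le0$. For $\beta<0$, such a solution is given by the unique strong solution of \eqref{eq:imb} with $f(x)=\beta x$.
\end{theorem}

\begin{remark}
For $\beta>0$, the natural filtration of the Az\'ema martingale thus cannot be immersed in the filtration of any finite-dimensional L\'evy process. When $x_0=0$, Theorem~\ref{th:separation} shows more precisely that it is not cosy in the sense of \cite{Tsirelson}. For $\beta=-1$, Theorem~\ref{th:azema} shows that a Poisson measure generates, in an adapted way, both the zeros of the martingale and the independent signs of its excursions.
\end{remark}

\section{Proofs}\label{sec:proofs}

Most of the work takes place near one zero of $f$, which we translate to the origin. We then write
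$$f(0)=0,\qquad\beta:=f'(0),\qquad q:=1+\beta,\qquad Q:=1+|q| .$$
We fix $\eps_0\in(0,1]$ such that $f'(x)/\beta\in[1/2,2]$ and $|\hat x|\le Q|x|$ for $|x|\le\eps_0$, and we will decrease it finitely many times. Unless otherwise stated, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $f$, and remain valid when $\eps_0$ is decreased. For two solutions started from $0$ and $t>0$, we let
$$\tau:=\inf\{s : |X_s|\vee|Y_s|\ge\eps_0\},\qquad T:=t\wedge\tau .$$

All our test functions are invariant under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$. We label the coordinates so that $|y|\le|x|$, and set
$$M:=|x|,\qquad r:=y/x\in[-1,1].$$
Computations are written for $x>0$. The other case is obtained by replacing $f$ with $-f(-\,\cdot\,)$. In time integrals, functions of $(x,y)$ are evaluated at $(X_s,Y_s)$.

Finally, let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-2]$, $\chi>0$ on $(-2,\infty)$ and $\chi=1$ on $[-1,\infty)$. As in the method of \cite{YW}, we use the logarithmic cutoff
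\begin{equation}\label{eq:cutoff}
\chi_n(M):=\chi(n^{-1}\log M),\qquad0\le M\chi_n'(M)\le C/n .
\end{equation}

\subsection{Technical lemmata}

\begin{lemma}\label{lem:occ}
Let $X$ be a solution, let $S$ be a bounded stopping time, and let $\eps>0$ be such that $|\hat x|\le Q\eps$ whenever $|x|\le\eps$. Then
$$\E\int_0^S\ind_{\{|X_s|\le\eps\}}\,ds\le2Q\eps\,\E|X_S| .$$
\end{lemma}

\begin{proof}
Let $F(0)=F'(0)=0$ and $F''=\ind_{[-Q\eps,Q\eps]}$, so that $0\le F(x)\le Q\eps|x|$. For $x\notin Z$, the quantity $\lambda(x)[F(\hat x)-F(x)-f(x)F'(x)]$ is nonnegative, and it equals $1/2$ if $|x|\le\eps$. We conclude by It\^o's formula. Since $X^c=0$, this formula extends by mollification to functions with a locally Lipschitz derivative.
\end{proof}

\begin{lemma}\label{lem:dynkin}
Let $G$ be continuous on $\R^2$ and vanish near the origin. Assume that its restrictions to the closed cones $\{|y|\le|x|\}$ and $\{|x|\le|y|\}$ have locally Lipschitz gradients. Then, for two solutions started from $0$ in the same filtration,
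$$\E G(X_T,Y_T)=\E\int_0^T\LL G\,ds,$$
where on $\{|x|=|y|\}$ the gradient may be taken from either cone.
\end{lemma}

\begin{proof}
Using a partition of unity, write $G=G_1+G_2$, where $G_1$ has a locally Lipschitz gradient on $\R^2$ and $G_2$ vanishes near the coordinate axes. It\^o's formula applies to $G_1$ as above. Since $|\hat x|\le Q|x|$, up to time $\tau$ the process $G_2(X,Y)$ changes only while both coordinates are bounded away from $0$. There the pair has bounded jump rates and is $C^1$ between jumps, so the ordinary chain rule applies. At almost every time at which the pair lies on $\{|x|=|y|\}$, its velocity is tangent to this set, and the two gradients give the same derivative.
\end{proof}

\noindent
For $\beta<0$ we set $a:=|q|$ and $b:=-\beta$. Let $\beta_*\approx-1.278$ be the root in $(-\infty,-1)$ of $\log|1+\beta|=\beta$, a constant which also appears in \cite{CF}. For $\beta_*<\beta<0$ we have $a<1$, and the convex function
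$$\psi(\sigma):=a^\sigma-1+b\sigma$$
has a zero $\kappa\in(0,1]$. Indeed, $\kappa=1$ if $\beta\ge-1$. If $\beta_*<\beta<-1$, then $\psi(0)=0$, $\psi'(0)=\log a+b<0$ and $\psi(1)=2a>0$.

\begin{lemma}\label{lem:negative}
Let $\beta_*<\beta<0$, let $\gamma$ be given by \eqref{eq:gammaimb}, and set
$$g:=|x-y|M^{\kappa-1}=(1-r)M^\kappa,\qquad v:=(r^2+K)M^\kappa,$$
with $g=v=0$ at the origin. There exist $K,A>0$ such that, for $\eps_0$ small enough and $0<|y|\le|x|<\eps_0$,
\begin{itemize}
\item[(i)] $\LL v\ge g/(2M^2)-CM^{\kappa-1}$,
\item[(ii)] $\LL(1-e^{-Ag})\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $a<1$, we may assume that $|\hat x|\le|x|$ on $[-\eps_0,\eps_0]$. We have $\gamma=\lambda(x)$ if $r>0$, and $\gamma=0$ if $r<0$. Let $\bar y:=\hat y$ in the first case and $\bar y:=y$ in the second. Then \eqref{eq:L} reads
$$\LL G=\lambda(y)\big[G(x,\hat y)-G(x,y)-f(y)\partial_yG(x,y)\big]+\lambda(x)B_G,$$
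where
$$B_G:=G(\hat x,\bar y)-G(x,\bar y)-f(x)\partial_xG(x,y).$$
On $\{|y|\le x\}$ we have $g=(x-y)x^{\kappa-1}$ and $v=y^2x^{\kappa-2}+Kx^\kappa$. Therefore
$$\LL g=\lambda(x)B_g,\qquad\LL v=M^{\kappa-2}+\lambda(x)B_v,\qquad\lambda(x)=\frac{1+O(M)}{b^2M^2}.$$
For $G\in\{g,v\}$, let $B^0_G(r)$ be the value of $B_G$ at $(1,r)$ for the linear coefficient $\beta x$. Since $f(x)=\beta x+O(x^2)$, homogeneity gives
$$B_G=M^\kappa\big(B^0_G(r)+O(M)\big).$$
Here we use that $G$ is locally Lipschitz away from the origin if $a>0$, and globally Lipschitz if $a=0$, in which case $\kappa=1$.

\medskip\noindent
$(i)$ For $r>0$, the relations $\psi(\kappa)=0$ and $q=1-b$ give
$$B_v^0(r)=r^2\big(a^\kappa-q^2+b(\kappa-2)\big)+K\psi(\kappa)=-b^2r^2 .$$
Hence $\LL v=M^{\kappa-2}(1-r^2+O(M))$. For $r=-u<0$, we have
$$B^0_v(-u)=\Big[(a\wedge u)^2(a\vee u)^{\kappa-2}-u^2+b(\kappa-2)u^2\Big]+K(u^\kappa-a^\kappa)_+ .$$
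If $0<u\le a$, the bracket equals $u^2\psi(\kappa-2)$. This is nonnegative, because $\psi$ is convex and vanishes at $0$ and $\kappa$. On $[a,1]$ the bracket is a Lipschitz function of $u$ which is nonnegative at $u=a$, while $u^\kappa-a^\kappa\ge\kappa(u-a)$. Thus $B_v^0(-u)\ge0$ for $K$ large enough, and $\LL v\ge M^{\kappa-2}(1-CM)$. In both cases we obtain $(i)$.

\medskip\noindent
$(ii)$ We first show that
\begin{equation}\label{eq:Lg}
\LL g\le Cg/M .
\end{equation}
For $r>0$, we have $\hat x-\hat y=(q+O(M))(x-y)$, and
\begin{align*}
B_g&=g(\hat x,\hat y)-(\hat x-\hat y)x^{\kappa-1}-(\kappa-1)f(x)(x-y)x^{\kappa-2}\\
&=\big(a^\kappa-q+b(\kappa-1)+O(M)\big)\,g=O(M)\,g .
\end{align*}
For $r=-u<0$ we have $g\ge M^\kappa$, so it suffices to check that
$$B_g^0(-u)=|q+u|(a\vee u)^{\kappa-1}-a^\kappa-u(a^\kappa+b)$$
is nonpositive. If $q\ge0$, then $\kappa=1$ and this expression vanishes. Suppose that $q=-a<0$, so that $b=1+a$. For $u\le a$ the first term is at most $a^\kappa$. For $u>a$ it equals
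$$u^\kappa-au^{\kappa-1}\le1-\kappa+\kappa u-a\le1-b\kappa+\kappa u=a^\kappa+\kappa u .$$
As $\kappa\le b$, this proves \eqref{eq:Lg}.

Next, the jump of $y$ alone has rate $\lambda(y)-\gamma$, and changes $g$ by $d:=-f(y)x^{\kappa-1}$. We have $|d|\le CM^\kappa$, and
$$(\lambda(y)-\gamma)\,d^2=\big(1-\gamma f(y)^2\big)M^{2\kappa-2}\ge c(1-r)M^{2\kappa-2}\ge cg/M .$$
We apply the inequality $1-e^{-\xi}\le\xi-\xi^2/4$, valid for $|\xi|\le1$, to this jump, and $1-e^{-\xi}\le\xi$ to the other ones. Provided that $A|d|\le1$, this yields
$$\LL(1-e^{-Ag})\le Ae^{-Ag}\big(C-cA/4\big)g/M .$$
It remains to choose $A$ large, and then $\eps_0$ small.
\end{proof}

\noindent
The last lemma provides the test function used at an increasing zero. In that case $\lambda(x)\le\lambda(y)$ for $r>0$, and we let
$$D:=\beta^2M^2\big(\lambda(y)-\gamma\big)\ge0$$
denote the normalized rate at which the smaller coordinate jumps alone.

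\begin{lemma}\label{lem:positive}
Let $\beta>0$. There exist $r_0\in(1/q,1)$ and a smooth function $\omega$ on $[0,1]$, with $\omega(r)=-r^2$ near $0$ and $\omega(1)\ge1$, such that $w:=M\omega(r)\ind_{\{r>0\}}$ satisfies
\begin{equation}\label{eq:Lw}
\LL w\le-\frac cM\ind_{\{0<r<r_0\}}+\frac{CD}M\ind_{\{r\ge r_0\}}+C
\end{equation}
for $\eps_0$ small enough, $0<|y|\le|x|<\eps_0$, and every $\gamma\in[0,\lambda(x)\wedge\lambda(y)]$.
\end{lemma}

\begin{proof}
Jumps preserve signs, so $\LL w=0$ for $r<0$. Let $r>0$ and $\sigma:=\gamma/\lambda(x)\in[0,1]$. We extend $\omega$ by $\omega(u):=u\,\omega(1/u)$ for $u>1$, so that $w=x\,\omega(y/x)$ on the whole positive quadrant. Substitution in \eqref{eq:L} gives
\begin{equation}\label{eq:H}
\beta^2M\LL w=H(r,\sigma)+O(M),
\end{equation}
where
\begin{align*}
H(r,\sigma):={}&(r^{-2}-1)\big[\omega(qr)-\omega(r)-\beta r\omega'(r)\big]\\
&+(1-\sigma)\big[q\,\omega(r/q)+\omega(qr)-(1+q)\omega(r)\big].
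\end{align*}
The error in \eqref{eq:H} vanishes for linear $f$, and it is uniform in $r$ for the following reason. For small $r$, the function $w$ is quadratic in $y$, and the second line of \eqref{eq:L} equals $-1/M$ whatever $f$ is. In all the other terms, the rates are $O(M^{-2})$ and $w$ is Lipschitz.

Let $0<\delta<1-1/q$, and let $\eta:\R\to[0,1]$ be smooth and supported in $[1-\delta,1+\delta]$, with $\eta(1)=1$. On $[0,1]$ we define
$$\omega(r):=-r^2+2\eta(r)+\zeta(r),\qquad\zeta(r):=K\int_0^r\eta(qu)\,du,\qquad K:=\frac{2q^2}{\beta(1-q^{-2})}.$$
The function $\zeta$ is nondecreasing, vanishes on $[0,q^{-2}]$, and is at most $2K\delta$.

Let $r\le1/q$. The first bracket in $H$ is at most
$$-\beta^2r^2+(2-\beta Kr)\eta(qr)+\zeta(qr).$$
In the second bracket, the term $-r^2$ of $\omega$ contributes $-r^2(q-1)^2(q+1)/q\le0$, so this bracket is at most $2\eta(qr)+\zeta(qr)$. Consequently,
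$$H(r,\sigma)\le-\beta^2(1-r^2)+r^{-2}\big(2-\beta Kr(1-r^2)\big)\eta(qr)+r^{-2}\zeta(qr).$$
The middle term is nonpositive by the choice of $K$, since $\eta(qr)\ne0$ forces $r\ge q^{-2}$. The last term is at most $2K\delta q^6$, since $\zeta(qr)\neq0$ forces $r\ge q^{-3}$. We fix $\delta$ so small that $H\le-\beta^2(1-q^{-2})/2$ on $(0,1/q]\times[0,1]$.

By continuity, $H\le-c$ on $(0,r_0]\times[0,1]$ for some $r_0\in(1/q,1)$. For $r\ge r_0$ both brackets are bounded, hence $H\le C(r^{-2}-\sigma)=C(D+O(M))$. This proves \eqref{eq:Lw}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:unique}}

In the first two steps, $X$ and $Y$ solve \eqref{eq:imb} from $0$, with $f(0)=0$ and $\beta<0$. We show that they agree up to time $\tau$.

\medskip\noindent
{\em Step 1: the case $\beta_*<\beta<0$.}
Let $\Phi_k$ be smooth convex functions on $\R_+$ which vanish near $0$, and such that $0\le\Phi_k'\le1$ and $\Phi_k'\to1$ on $(0,\infty)$. We apply Lemma~\ref{lem:dynkin} to $\Phi_k(v)$. By convexity, Lemma~\ref{lem:negative}-$(i)$ and Fatou's lemma,
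\begin{equation}\label{eq:J}
J:=\E\int_0^T\frac g{M^2}\,ds\le2\,\E v(X_T,Y_T)+C\,\E\int_0^TM^{\kappa-1}ds<\infty .
\end{equation}
The last integral is finite by Lemma~\ref{lem:occ}, because $\kappa>0$.

Now let $G_n:=(1-e^{-Ag})\chi_n(M)$. Jumps do not increase $M$, the function $\chi_n$ is nondecreasing, and the drift of $M$ is at most $C/M$. By Lemma~\ref{lem:negative}-$(ii)$ and \eqref{eq:cutoff},
$$\LL G_n\le\chi_n(M)\,\LL(1-e^{-Ag})+\frac{Cg}{nM^2}\le\frac{Cg}{nM^2}.$$
Lemma~\ref{lem:dynkin} gives $\E G_n(X_T,Y_T)\le CJ/n$. Letting $n\to\infty$, we obtain $g(X_T,Y_T)=0$ almost surely. As $t$ is arbitrary, $X=Y$ up to time $\tau$.

\medskip\noindent
{\em Step 2: the case $\beta\le\beta_*$.}
Here $q=-a<0$, $b=1+a$ and $\log a+b\ge0$. We first check that the origin is not revisited. For $V(x):=\log|x|+K|x|$, we have
$$V(\hat x)-V(x)-f(x)V'(x)=\log a+b+O(|x|)+K|x|\big(2a+O(|x|)\big).$$
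This is nonnegative on $0<|x|<\eps_0$, for $K$ large and $\eps_0$ small. Started at a time when $X\ne0$, and stopped at $\tau$ or when $|X|\le\delta$, the process $V(X)$ is therefore a submartingale, bounded above uniformly in $\delta$. Since $V(\delta)\to-\infty$, the probability of reaching $[-\delta,\delta]$ before $\tau$ tends to $0$ with $\delta$. For almost every $s$ we have $X_s\neq0$ almost surely. It follows that $X$, $Y$ and their left limits do not vanish on $(0,\tau]$, and that they have finitely many jumps on compact subintervals.

Next, let $G:=1\wedge A(1-r)$, where $A\ge4$. We claim that
$$G_t:=G(X_{t\wedge\tau},Y_{t\wedge\tau}),\qquad t>0,$$
is a supermartingale. Where $G=1$, no jump can increase $G$, and the drift vanishes for almost every time. Where $r>1-1/A$, there are three contributions.
\begin{itemize}
\item Between jumps, $dr/dt=r(h(y)-h(x))$ with $h(x):=-1/(xf(x))$. Since $h'(x)=-(2+O(x))/(bx^3)$, we get $dr/dt\ge c(1-r)/M^2$.
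\item A common jump has rate at most $C/M^2$. It multiplies $r$ by $1+O(x-y)$, because $\hat x/x$ is $C^1$ and nonzero near $0$. Hence it changes $G$ by at most $CAM(1-r)$.
\item The jump of $y$ alone has rate $\lambda(y)-\lambda(x)\le C(1-r)/M^2$, and increases $G$ by at most $1$.
\end{itemize}
Altogether, $\LL G\le(1-r)M^{-2}(-cA+CAM+C)$. This is nonpositive for $A$ large and $\eps_0$ small, which proves the claim. In particular, the limit $G_{0+}:=\lim_{t\downarrow0}G_t$ exists almost surely.

We show that $G_{0+}=0$. Fix $\alpha\in(0,1)$. By Lemma~\ref{lem:occ} and Doob's inequality, there exist $\delta>0$ and a sequence of times $t\downarrow0$ along which the event
$$E_t:=\big\{\tau>t,\ \delta\sqrt t\le|X_t|\le\sqrt t/\delta,\ \delta\sqrt t\le|Y_t|\le\sqrt t/\delta\big\}$$
has probability at least $1-\alpha$. Let $\Lambda>2$. On $E_t$, consider the following behavior during $(t,\Lambda t]$. If $X_tY_t>0$, there is no jump. If $X_tY_t<0$, there is exactly one jump, which is a jump of $X$ occurring before time $2t$.

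For small $t$, along such paths the jump rates are at most $C_\delta/t$, and the rate of $X$ is at least $c_\delta/t$ until time $2t$. Moreover, coordinates of opposite signs read opposite halves of $N$. Given $\F_t$, this behavior therefore has probability at least $p=p(\delta,\Lambda)>0$.

When it occurs, $X_{\Lambda t}$ and $Y_{\Lambda t}$ have the same sign, because $q<0$. Between jumps, $d(X^2)/ds=2/b+O(|X|)$. Hence both $X_{\Lambda t}^2$ and $Y_{\Lambda t}^2$ equal $(2\Lambda/b+O_\delta(1)+o(1))t$ as $t\to0$. For $\Lambda$ large and $t$ small, this implies $\tau>\Lambda t$ and $G_{\Lambda t}\le\alpha$. Consequently,
$$\P(G_t-G_{\Lambda t}>\alpha)\ge p\,\big(\P(G_t>2\alpha)-\alpha\big).$$
The left-hand side tends to $0$, so $\P(G_{0+}>2\alpha)\le\alpha$. As $\alpha$ is arbitrary, $G_{0+}=0$. Therefore $\E G_t\le\E G_{0+}=0$ for all $t>0$, and $X=Y$ up to time $\tau$.

\medskip\noindent
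{\em Step 3: conclusion.}
Let $X$ and $Y$ be as in the statement, and let $S:=\inf\{t : X_t\ne Y_t\}$. On $\{S<\infty\}$ we have $X_S=Y_S$, since a jump is determined by the left limit and by $N$.

If $X_S\notin Z$, then during some time interval after $S$ both processes solve the same differential equation and do not jump. This contradicts the definition of $S$. If $\{S<\infty,\ X_S=z\}$ has positive probability for some $z\in Z\setminus Z_+$, we condition on this event, shift time by $S$, and apply Step 1 or Step 2. As $\tau>0$, we reach the same contradiction. Thus $X_S\in Z_+$ almost surely on $\{S<\infty\}$, which gives $S\ge\tau_+$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:separation}}

We take $z=0$ and set $U:=X-Y$. Constants do not depend on $\rho$.

\medskip\noindent
{\em Step 1: crossings.}
By the Meyer--Tanaka formula, with $\sgn0=0$,
$$\E|U_T|\ge\E\sum_{s\le T}\big(|U_s|-|U_{s-}|-\sgn(U_{s-})\Delta U_s\big),$$
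and every term of the sum is nonnegative. When $r\ge r_0$, a jump of the smaller coordinate alone carries it beyond the larger one. For $\eps_0$ small, this jump contributes at least
$$|\hat y|-|x|=(qr-1+O(M))M\ge cM ,$$
and its rate is $D/(\beta^2M^2)$. Hence
\begin{equation}\label{eq:cross}
\E\int_0^T\frac DM\ind_{\{r\ge r_0\}}\,ds\le C\,\E|U_T| .
\end{equation}
We may assume that $\rho\ge0$. For $r>0$, Relation~\eqref{eq:gamma} gives $\gamma\le\rho/(f(x)f(y))\le\rho\lambda(y)$, so that $D\ge c(1-\rho)$. Therefore
\begin{equation}\label{eq:finite}
\E\int_0^T\frac1M\ind_{\{r\ge r_0\}}\,ds<\infty .
\end{equation}
This is the only use of the condition $\rho<1$.

\medskip\noindent
{\em Step 2: the origin does not contribute.}
Let $w$ be given by Lemma~\ref{lem:positive}. Since $\omega(r)=-r^2$ near $0$, the function $w_n:=w\,\chi_n(M)$ satisfies the assumptions of Lemma~\ref{lem:dynkin}. The drift of $M$ is $O(1/M)$. The jumps which change $M$ have total rate $O(M^{-2})$, and multiply it by a factor at most $Q$. As $|w|\le CM$, it follows from \eqref{eq:cutoff} that
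$$|\LL w_n-\chi_n(M)\LL w|\le\frac C{nM}\ind_{\{r>0,\ M\ge e^{-2n}/Q\}} .$$
Combining this with \eqref{eq:Lw}, we get
\begin{equation}\label{eq:Lwn}
\LL w_n\le\frac{CD}M\ind_{\{r\ge r_0\}}+C+\frac C{nM}\ind_{\{r\ge r_0\}}+\frac C{nM}\ind_{\{M\in A_n\}},
\end{equation}
where
$$A_n:=\{M\ge e^{-2n}/Q : \chi_n(M)\le C/n\}.$$
Indeed, for $0<r<r_0$ and $M\notin A_n$, the error is absorbed by the term $-c\chi_n(M)/M$.

The expected integral of the third term in \eqref{eq:Lwn} tends to $0$ by \eqref{eq:finite}. For the fourth term, Lemma~\ref{lem:occ} gives
$$\E\int_0^T\frac1M\ind_{\{\eps/e<M\le\eps\}}\,ds\le C\sqrt t,\qquad0<\eps\le\eps_0 .$$
Since $\chi>0$ on $(-2,\infty)$, the set $A_n$ is covered by $o(n)$ intervals of the form $(\eps/e,\eps]$. The expected integral of the fourth term thus tends to $0$ as well. Letting $n\to\infty$ in Lemma~\ref{lem:dynkin} and using \eqref{eq:cross}, we obtain
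$$\E w(X_T,Y_T)\le C\,\E|U_T|+Ct .$$

\medskip\noindent
{\em Step 3: conclusion.}
The function $w$ is Lipschitz and $w(x,x)\ge|x|$. Since $|U|$ is a submartingale, we deduce that
\begin{equation}\label{eq:final}
\E|X_T|\le C\,\E|U_t|+Ct .
\end{equation}
Let $\eps:=2\sqrt t\le\eps_0$. By Doob's inequality, with probability at least $1/2$ both $|X|$ and $|Y|$ stay below $\eps$ on $[0,t]$, in which case $T=t$. Lemma~\ref{lem:occ} then gives $\E|X_T|\ge\sqrt t/(8Q)$. Together with \eqref{eq:final}, this proves the theorem for $t_0$ small enough. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:criterion}}

$(ii)\Rightarrow(iii)$. By Lemma~\ref{lem:weak}, Equation \eqref{eq:imb} has a weak solution which avoids $Z_+$. By Theorem~\ref{th:unique}, pathwise uniqueness holds among such solutions. The Yamada--Watanabe theorem provides a strong solution $X=F(N)$ which avoids $Z_+$. If $Y$ is any solution, driven by a Poisson measure $N'$ in some filtration, then $F(N')$ is a solution in the same filtration. Theorem~\ref{th:unique} shows that $Y=F(N')$.

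\medskip\noindent
$(iii)\Rightarrow(i)$ follows from Lemma~\ref{lem:weak}.

\medskip\noindent
$(i)\Rightarrow(ii)$. Let $X$ be a solution on a Wiener--Poisson space, and suppose that $\P(\tau_+<\infty)>0$. Choose $z\in Z_+$ such that $B:=\{\tau_+<\infty,\ X_{\tau_+}=z\}$ has positive probability. By the strong Markov property of $(W,N)$, the measure $\P(\,\cdot\mid B)$ and the filtration $(\F_{\tau_++t})_{t\ge0}$ define a Wiener--Poisson space with initial $\sigma$-field $\F_{\tau_+}$. On this space, $X':=X_{\tau_++\cdot}$ solves \eqref{eq:SE} from $z$.

Proposition~\ref{prop:resample} yields solutions $Y^\rho$ such that $d\langle X',Y^\rho\rangle_t\le\rho\,dt$, and $\E|X'_{t_0}-Y^\rho_{t_0}|\to0$ as $\rho\uparrow1$. This contradicts Theorem~\ref{th:separation}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:azema}}

For $\beta=0$ the solution is a Brownian motion. For $\beta<0$ the set $Z_+$ is empty and a solution exists by \cite{Meyer}, so that Theorem~\ref{th:criterion} applies.

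For $\beta>0$ we have $Z_+=\{0\}$, and it suffices to show that every solution visits $0$ with positive probability. Suppose that this fails. Since jumps preserve signs, $X$ then has constant sign, and $\E|X_t|=|x_0|$. Let $\eps:=\sqrt{2(x_0^2+t)}$, so that $\P(|X_s|\le\eps)\ge1/2$ for $s\le t$. Lemma~\ref{lem:occ} gives
$$t/2\le2Q|x_0|\sqrt{2(x_0^2+t)},$$
which is false for large $t$. \hfill$\Box$

\appendix

\section{Resampling on the Wiener--Poisson space}\label{sec:appendix}

The following construction is the standard one behind the notion of cosiness of \cite{Tsirelson}. We include it in order to cover Poisson noise.

\begin{prop}\label{prop:resample}
Let $X$ solve \eqref{eq:SE} on a Wiener--Poisson space. For every $\rho\in(0,1)$ there exist an extension of this space and a process $Y^\rho$ such that $X$ and $Y^\rho$ solve \eqref{eq:SE} in a common filtration, and $d\langle X,Y^\rho\rangle_t\le\rho\,dt$. Moreover, for every $t$,
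$$\lim_{\rho\uparrow1}\E|X_t-Y_t^\rho|^2=0 .$$
\end{prop}

\begin{proof}
Let $W^\rho:=\rho W+\sqrt{1-\rho^2}\,W'$, where $W'$ is an independent copy of $W$. Let $N^\rho$ be obtained by keeping each atom of $N$ independently with probability $\rho$, and by adding an independent Poisson measure with intensity $(1-\rho)\,dt\,\nu(d\theta)$. We leave $\F_0$ unchanged, and define $Y^\rho$ from $(W^\rho,N^\rho)$ in the same way as $X$ is defined from $(W,N)$.

Both noises have independent increments in their joint filtration. By the martingale representation theorem,
$$X_t=x_0+\int_0^tu_s\cdot dW_s+\int_{(0,t]\times E}v_s(\theta)\,\big(N(ds,d\theta)-ds\,\nu(d\theta)\big),$$
with $|u_s|^2+\int_Ev_s^2\,d\nu=1$. The process $Y^\rho$ has the same representation with respect to $(W^\rho,N^\rho)$, with integrands $(u^\rho,v^\rho)$. Thus both processes are solutions in the joint filtration, and the Cauchy--Schwarz inequality gives
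$$d\langle X,Y^\rho\rangle_s=\rho\Big(u_s\cdot u^\rho_s+\int_Ev_sv_s^\rho\,d\nu\Big)ds\le\rho\,ds .$$
Finally, let $J_k$ denote the projection on the $k$th Wiener--Poisson chaos, conditionally on $\F_0$. Mehler's formula, see \cite{LP} for the Poisson part, yields
$$\E|X_t-Y^\rho_t|^2=2\sum_{k\ge1}(1-\rho^k)\,\E|J_kX_t|^2,$$
which tends to $0$ by dominated convergence.
\end{proof}

\end{document}
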